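\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\ba}{\mathbf a}
\newcommand{\bs}{\mathbf s}
\newcommand{\bj}{\mathbf j}
\newcommand{\ii}{\mathrm i}
\newcommand{\ve}{\varepsilon}
\newcommand{\fl}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{conjecture}{Conjecture}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\allowdisplaybreaks

\begin{document}

\title{Denominators of cellular approximations to $\zeta(5)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
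Brown and Zudilin obtained linear forms $Q\zeta(5)-P$ from an eight-parameter family of cellular integrals. They predicted that
$$d_{m_1}d_{m_2}d_{m_3}d_{m_4}d_{m_5}P\in\Z,$$
where $d_m=\operatorname{lcm}(1,\ldots,m)$ and $m_1,\ldots,m_5$ are the five largest of $28$ linear forms in the parameters. We show that this fails in general, even if a constant factor is allowed, and that it holds with the factor $12$ once a $29$th linear form is adjoined. In the totally symmetric case we obtain $12d_n^5P_n\in\Z$, and we prove the inclusions observed by Zudilin in 2002 for his Ap\'ery-like recursion for $\zeta(5)$. To do so we express the five-fold integral as a single very-well-poised Barnes integral, and bound the denominators of such integrals for all odd zeta values.
\end{abstract}

\maketitle

\section{Introduction}

For a real number $y$, let $d_y$ be the least common multiple of the positive integers not exceeding $y$, with $d_y=1$ if $y<1$. Ap\'ery \cite{Ap} proved the irrationality of $\zeta(3)$ by means of small linear forms $u_n\zeta(3)-v_n$ with $u_n\in\Z$ and $2d_n^3v_n\in\Z$ for $n\in\N=\{0,1,2,\ldots\}$. G. Rhin and C. Viola \cite{RV} extended these to a family with several parameters, in which $d_n^3$ is replaced by $d_{m_1}d_{m_2}d_{m_3}$ for three successive maxima of certain linear forms. In higher weight the denominators seen in computations are often smaller than those given by partial fractions. C. Krattenthaler and T. Rivoal \cite{KR} proved a conjecture of this kind for very-well-poised series, and R. Marcovecchio and W. Zudilin \cite{MZ} treated approximations to $\zeta(4)$.

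In 2002 Zudilin \cite{Z02} found a third-order recursion with three solutions $q_n,p_n,\tilde p_n$ such that $p_n/q_n\to\zeta(5)$ and $\tilde p_n/q_n\to\zeta(3)$. His calculations suggested that
\begin{equation}\label{Zconj}
2d_n^5p_n\in\Z\quad\text{and}\quad 2d_n^3\tilde p_n\in\Z,
\end{equation}
and he proved this with higher powers of $d_n$.

In 2022 F. Brown and Zudilin \cite{BZ} showed that these sequences arise from one of the families of cellular integrals introduced in \cite{B}. Write $\ba=(a_1,\ldots,a_8)\in\Z^8$ in the form
\begin{equation}\label{as}
\begin{gathered}
a_1=s_5+s_7,\quad a_2=s_0-s_7,\quad a_3=s_1+s_7,\quad a_4=s_0-s_1,\\
a_5=s_1+s_3,\quad a_6=s_2+s_4,\quad a_7=s_4+s_6,\quad a_8=s_1+s_2.
\end{gathered}
\end{equation}
Up to their order, $s_0,\ldots,s_7$ are the symmetric parameters of \cite{BZ}. The family is
$$
I(\ba)=\int\frac{t_1^{a_1}(t_2-t_1)^{a_2}(t_3-t_2)^{a_3}(t_4-t_3)^{a_4}(t_5-t_4)^{a_5}(1-t_5)^{a_6}}{T(t_1,\ldots,t_5)}\,dt_1\cdots dt_5,
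$$
where the integral is over $0<t_1<\cdots<t_5<1$ and
$$
T=(t_3-t_1)^{s_0-s_6+1}t_3^{s_6+s_7+1}(1-t_4)^{s_2+s_3+1}(t_4-t_2)^{s_0-s_2+1}(t_5-t_2)^{s_1+s_2+1}.
$$
By \cite[Section 1]{BZ}, it converges if and only if $s_0-s_1$, $s_0-s_7$ and the sums $s_i+s_j$ with $1\le i\le j-2\le5$ are nonnegative, and then
\begin{equation}\label{deco}
I(\ba)=2\bigl(Q(\ba)\zeta(5)-P(\ba)\bigr)+4\zeta(2)\bigl(Q(\ba)\zeta(3)-\hat P(\ba)\bigr).
\end{equation}
Here $P(\ba)$ and $\hat P(\ba)$ are rational, and the integer $Q(\ba)$ is given by the double sum \eqref{Qsum} below.

For $\ba=(n,\ldots,n)$ write $Q_n,P_n,\hat P_n$ for these coefficients. Multiplying them by $(-1)^{n+1}\binom{2n}n$ gives $q_n,p_n,\tilde p_n$. Brown and Zudilin \cite[Section 2]{BZ} observed experimentally that
\begin{equation}\label{BZsym}
d_n^5P_n\in\Z\quad\text{and}\quad d_n^2d_{2n}\hat P_n\in\Z.
\end{equation}
For general $\ba$ they stated without proof (cf. \cite[Remark 1]{BZ}) that
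\begin{equation}\label{BZconj}
d_{m_1}d_{m_2}d_{m_3}d_{m_4}d_{m_5}P(\ba)\in\Z,
\end{equation}
where $m_1\ge\cdots\ge m_5$ are the five largest of the $28$ numbers $s_i+s_j$ $(1\le i<j\le7)$ and $s_0-s_i$ $(1\le i\le7)$. Their main theorem, which gives effective approximations with $0<|\zeta(5)-p/q|<q^{-0.86}$, uses \eqref{BZconj}.

The values $P_2=1190161/384$ and $\hat P_1=101/4$ listed in \cite{BZ} show that \eqref{BZsym} needs at least the extra factors $12$ and $2$. So the real question is whether \eqref{BZsym} and \eqref{BZconj} hold up to constant factors. The irrationality of $\zeta(5)$ was recently proved by Fauzan with Hankel determinants (see \cite{FLSZ}). That is a different construction, and to our knowledge the above questions have remained open. We answer them here by studying the following more general linear forms.

\begin{definition}\label{Def}
Let $r\ge5$ be odd. For $\bs=(s_0;s_1,\ldots,s_r)$, let $H(\bs)$ be the multiset of the numbers
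$$s_i+s_j\ \ (1\le i<j\le r)\quad\text{and}\quad s_0-s_i\ \ (1\le i\le r).$$
We call $\bs$ \emph{admissible} if all of these lie in $\N$. In that case the $s_i$ lie either all in $\Z$ or all in $\frac12+\Z$, and we set
$$
w=\sum_{i=1}^rs_i-s_0,\qquad \sigma=\min_{1\le i\le r}s_i,\qquad N=\frac{(s_0-s_1)!\,(s_0-s_r)!}{\prod_{i=1}^{r-1}(s_i+s_{i+1})!}.
$$
Define the rational functions
$$
\phi_u(t)=\frac{\Gamma(t+\frac12+u)}{\Gamma(t+\frac12-u)}\ \ (2u\in\Z)\quad\text{and}\quad R(t)=2Nt\,\frac{\phi_{s_1}(t)\cdots\phi_{s_r}(t)}{\phi_{s_0+1}(t)}.
$$
Let $2U(\bs)$ be the coefficient of $1/t$ in the expansion of $R(t)$ at infinity. For odd $k\ge3$ put $K_k(t)=\sum_{n\in\Z}(t-\sigma-\frac12-n)^{-k}$, and define $V_k(\bs)$ by
\begin{equation}\label{UV}
U(\bs)\zeta(k)-V_k(\bs)=-\frac1{4\pi\ii}\int_{\sigma-\ii\infty}^{\sigma+\ii\infty}R(t)K_k(t)\,dt.
\end{equation}
For a real number $y$, let $D_k(\bs,y)=d_{m_1}\cdots d_{m_k}$, where $m_1,\ldots,m_k$ are the $k$ largest members of the multiset obtained by adjoining $y$ to $H(\bs)$.
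\end{definition}

Our first result concerns all odd zeta values. We write $\nu_p$ for the $p$-adic valuation.

\begin{theorem}\label{Th1}
Let $\bs=(s_0;s_1,\ldots,s_r)$ be admissible, and let $k$ be odd with $3\le k\le r-2$.

{\rm (i)} We have $U(\bs)\in\Z$,
\begin{equation}\label{incl1}
2D_k(\bs,w)V_k(\bs)\in\Z
\end{equation}
and
\begin{equation}\label{incl2}
2(k-2)!\,D_k\Bigl(\bs,\frac{2w}{k-1}\Bigr)V_k(\bs)\in\Z.
\end{equation}

{\rm (ii)} If $2w/(k-1)$ is a prime $p\ge k$ greater than every member of $H(\bs)$, then $\nu_p(V_k(\bs))=-1$.
\end{theorem}

The case $r=7$ gives the cellular integrals. We abbreviate $\Gamma(a+t)\Gamma(a-t)$ to $\Gamma(a\pm t)$.

\begin{theorem}\label{Th2}
Let $\bs=(s_0;s_1,\ldots,s_7)$ be admissible, and let $\ba$ be given by \eqref{as}. Then
\begin{equation}\label{single}
I(\ba)=\frac N{4\pi\ii}\int_{\sigma-\ii\infty}^{\sigma+\ii\infty}\frac{\prod_{i=1}^7\Gamma(s_i+\frac12\pm t)}{\Gamma(\pm2t)\,\Gamma(s_0+\frac32\pm t)}\,dt
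\end{equation}
and
\begin{equation}\label{ident}
\bigl(Q(\ba),\hat P(\ba),P(\ba)\bigr)=(-1)^w\bigl(U(\bs),V_3(\bs),V_5(\bs)\bigr).
\end{equation}
\end{theorem}

\begin{remark}
(a) By \eqref{single}, $I(\ba)/N$ is symmetric in $s_1,\ldots,s_7$. This exhibits the transformation group of order $7!$ found in \cite{BZ}.

(b) If $I(\ba)$ converges but $\bs$ is not admissible, then every term of \eqref{Qsum} vanishes. So the admissible vectors cover all cases with $Q(\ba)\ne0$.
\end{remark}

We can now settle the question about \eqref{BZconj}.

\begin{theorem}\label{Th3}
{\rm (i)} With $\bs$ and $\ba$ as in Theorem \ref{Th2}, we have
\begin{equation}\label{main}
12D_5\Bigl(\bs,\frac w2\Bigr)P(\ba)\in\Z\quad\text{and}\quad 2D_3(\bs,w)\hat P(\ba)\in\Z.
\end{equation}
In particular, \eqref{BZconj} holds with the extra factor $12$ whenever $w/2$ is at most the fifth largest member of $H(\bs)$.

{\rm (ii)} Let $\ba=(2,1,2,1,2,2,2,2)$. Let $p>7$ be a prime with $p\equiv2\pmod5$, and put $n=(2p+1)/5$. Then the $28$ numbers attached to $n\ba$ are all less than $p$, but $\nu_p(P(n\ba))=-1$. Consequently, no nonzero constant factor makes \eqref{BZconj} true for all multiples of $\ba$.
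\end{theorem}

\begin{remark}
The exponent $0.86$ in \cite{BZ} comes from the multiples of $\ba=(8,16,10,15,12,16,18,13)$, for which
$$2\bs=(41;11,15,13,17,7,19,9).$$
The five largest members of $H(\bs)$ are $18,17,17,16,16$, and $w/2=25/2$. Both $H(\bs)$ and $w$ are symmetric in $s_1,\ldots,s_7$. Thus Theorem \ref{Th3}(i) gives \eqref{BZconj}, with the factor $12$, for all these multiples and all their images under the group.
\end{remark}

\begin{corollary}\label{Cor}
For every $n\in\N$ we have
\begin{equation}\label{sym}
12d_n^5P_n\in\Z,\qquad 2d_n^4d_{2n}P_n\in\Z\qquad\text{and}\qquad 2d_n^2d_{2n}\hat P_n\in\Z.
\end{equation}
Moreover, Zudilin's inclusions \eqref{Zconj} hold.
\end{corollary}

\begin{remark}
The values of $P_2$ and $\hat P_1$ show that none of the constants in \eqref{main} and \eqref{sym} can be lowered.
\end{remark}

Section 2 contains some lemmas, including a finite formula for $V_k(\bs)$. In Section 3 we prove Theorem \ref{Th1} by estimating each term of that formula. Theorem \ref{Th2} is proved in Section 4, and Theorem \ref{Th3} and Corollary \ref{Cor} in Section 5. We end with a conjecture in Section 6.

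\section{Some lemmas}

In this section and the next, $\bs$ and $k$ are as in Theorem \ref{Th1}. Fix an index $l\ge1$ with $s_l=\sigma$. Admissibility gives
\begin{equation}\label{abs}
s_i\ge|\sigma|\quad\text{for}\ 1\le i\le r\ \text{with}\ i\ne l.
\end{equation}
We write $(a)_n=\Gamma(a+n)/\Gamma(a)$ for $n\in\Z$, regarded as a rational function of $a$. Note that $\phi_{-u}=1/\phi_u$.

\begin{lemma}\label{Lin}
Let $a,b,c\in\frac12\Z$ with $b+c\in\N$. Then
\begin{equation}\label{lin}
\phi_a\phi_b\phi_c=\sum_{j=0}^{b+c}\binom{b+c}j(-a-b)_j(-a-c)_j\,\phi_{a+b+c-j}.
\end{equation}
Equivalently, for $x\in\frac12\Z$ we have
\begin{equation}\label{step}
\frac{\phi_b\phi_c}{\phi_{x+1}}=\sum_{j=0}^{b+c}\binom{b+c}j\frac{(x-b+1)_j(x-c+1)_j}{\phi_{x-b-c+j+1}}.
\end{equation}
\end{lemma}

\begin{proof}
Put $h=b+c$ and $u=a+h$. Since
$$\phi_{u-j}(t)=\frac{(-1)^j\phi_u(t)}{(\frac12-u+t)_j(\frac12-u-t)_j},$$
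the Pfaff--Saalsch\"utz identity \cite[Theorem 2.2.6]{AAR} shows that the right-hand side of \eqref{lin} equals
$$
\phi_u\sum_{j=0}^h\frac{(-h)_j(-a-b)_j(-a-c)_j}{j!\,(\frac12-u+t)_j(\frac12-u-t)_j}
=\phi_u\,\frac{(t+\frac12-b)_h(t+\frac12-c)_h}{(t+\frac12-u)_h(t+\frac12+a)_h}.
$$
The last numerator is $\phi_b\phi_c$ and the last denominator is $\phi_u/\phi_a$. So \eqref{lin} holds, and \eqref{step} is the case $a=-x-1$.
\end{proof}

For a rational function $f$ whose poles lie in $L=\sigma+\frac12+\Z$, put
$$\Lambda_k(f)=\frac1{2\pi\ii}\int_{\sigma-\ii\infty}^{\sigma+\ii\infty}f(t)K_k(t)\,dt.$$
This converges because $K_k$ decays exponentially as $|\Im t|\to\infty$. For $\delta\in\Z$ let
$$G_\delta(\ve)=(\ve)_\delta\,(\ve+2\sigma+1-\delta)_\delta,$$
and define
$$
B(\delta)=\frac1\delta\,[\ve^{k-1}]G_\delta(\ve)\ \ (\delta\ne0)\quad\text{and}\quad B(0)=\sum_{0<n<|2\sigma+1/2|}\frac1{n^k},
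$$
where $[\ve^{k-1}]$ denotes the Laurent coefficient at $\ve=0$.

\begin{lemma}\label{Tel}
Let $x,y\in\sigma+\Z$.

{\rm (i)} The coefficient of $1/t$ in the expansion of $t\phi_y/\phi_{x+1}$ at infinity is $1$ if $x=y$, and $0$ otherwise.

{\rm (ii)} We have
$$
\Lambda_k\Bigl(\frac{2t\phi_\sigma}{\phi_{x+1}}\Bigr)=\begin{cases}B(\sigma-x)&\text{if}\ x\ne\sigma,\\ B(0)-2\zeta(k)&\text{if}\ x=\sigma.\end{cases}
$$
\end{lemma}

\begin{proof}
Let $g=\phi_{y+1/2}\phi_{-x-1/2}$. From $\phi_{u+1/2}(t\pm\frac12)=(t\pm(u+\frac12))\phi_u(t)$ we get
\begin{equation}\label{tel}
g\Bigl(t+\frac12\Bigr)-g\Bigl(t-\frac12\Bigr)=(y-x)\frac{2t\phi_y(t)}{\phi_{x+1}(t)}.
\end{equation}
The expansion of the left-hand side at infinity has no term $1/t$. Also,
\begin{equation}\label{two}
\frac{2t\phi_y(t)}{\phi_{y+1}(t)}=\frac1{t-y-\frac12}+\frac1{t+y+\frac12}.
\end{equation}
Part (i) follows.

Now let $y=\sigma$. The poles of $g$ lie in $\sigma+\Z$, and $g(\sigma+\ve)=G_{\sigma-x}(\ve)$ has at most a simple pole at $\ve=0$. As $K_k$ has period $1$, the functional $\Lambda_k$ sends the left-hand side of \eqref{tel} to the residue of $g(t)K_k(t+\frac12)$ at $t=\sigma$. Since $k$ is odd, we have $K_k(\sigma+\frac12+\ve)=\ve^{-k}+O(\ve)$. So this residue is $[\ve^{k-1}]G_{\sigma-x}(\ve)$, which proves (ii) for $x\ne\sigma$.

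For $a\in L$, moving the line of integration to infinity on the side not containing $a$ gives
$$\Lambda_k\Bigl(\frac1{t-a}\Bigr)=-\sum_{n>|a-\sigma|}\frac1{n^k}.$$
Together with \eqref{two}, this proves (ii) for $x=\sigma$.
\end{proof}

Repeated use of \eqref{step} is a form of the iteration behind Andrews' multiple series transformation \cite{An}. That transformation was applied to integrality questions in \cite{KR} and \cite{Z04}. For our purpose the order of the steps matters, and we choose it as follows.

Start with the list $(s_1,\ldots,s_r)$. If $l$ is even, remove the pair formed by the first and the last entries. In either case $s_l$ now has an even number of entries on each side. Keep removing the first two or the last two entries until only $s_l$ is left. Let $(b_1,c_1),\ldots,(b_\kappa,c_\kappa)$ be the pairs in the order of their removal, where $\kappa=(r-1)/2$.

For an integer vector $\bj=(j_1,\ldots,j_\kappa)$ with $0\le j_i\le b_i+c_i$, put
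$$x_0=s_0,\qquad x_i=x_{i-1}-b_i-c_i+j_i\quad(1\le i\le\kappa),$$
\begin{equation}\label{delta}
\delta(\bj)=\sigma-x_\kappa=w-j_1-\cdots-j_\kappa,
\end{equation}
and
\begin{equation}\label{A}
A(\bj)=N\prod_{i=1}^\kappa\binom{b_i+c_i}{j_i}(x_{i-1}-b_i+1)_{j_i}(x_{i-1}-c_i+1)_{j_i}.
\end{equation}

\begin{lemma}\label{Exp}
We have
\begin{equation}\label{exp}
U(\bs)=\sum_{\delta(\bj)=0}A(\bj)\quad\text{and}\quad 2V_k(\bs)=\sum_{\bj}A(\bj)B(\delta(\bj)).
\end{equation}
\end{lemma}

\begin{proof}
Applying \eqref{step} to the $\kappa$ pairs in turn, we obtain
$$R(t)=\sum_{\bj}A(\bj)\,\frac{2t\phi_\sigma(t)}{\phi_{x_\kappa+1}(t)}.$$
By \eqref{UV} we have $\Lambda_k(R)=2V_k(\bs)-2U(\bs)\zeta(k)$. Now use Lemma \ref{Tel}.
\end{proof}

For a positive integer $q$, let $\eta(q)$ be the number of members of $H(\bs)$ which are at least $q$.

\begin{lemma}\label{Few}
If $\eta(q)<k$, then $2|\sigma|<q$ and $\sum_{h\in H(\bs)}\lfloor h/q\rfloor=\eta(q)$.
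\end{lemma}

\begin{proof}
We have $\eta(q)<r-2$. By \eqref{abs}, at least $\binom{r-1}2\ge r-2$ members of $H(\bs)$ are at least $2|\sigma|$. Hence $2|\sigma|<q$. It remains to show that every member of $H(\bs)$ is less than $2q$.

Suppose that $s_i+s_j\ge2q$ with $1\le i<j\le r$. Arrange the other $r-2$ indices in a cycle, and let $u'$ be the successor of $u$. Then
$$(s_i+s_u)+(s_j+s_{u'})\ge s_i+s_j\ge2q.$$
This gives $r-2$ disjoint pairs in $H(\bs)$, each with a member at least $q$, which is impossible.

Suppose that $s_0-s_i\ge2q$ for some $i$, so that $s_0-\sigma\ge2q$. Arrange the $r-1$ indices other than $l$ in a cycle. By \eqref{abs},
$$(s_0-s_u)+(s_u+s_{u'})=s_0+s_{u'}\ge s_0-\sigma\ge2q.$$
This gives $r-1$ such disjoint pairs, which is again impossible.
\end{proof}

\section{Proof of Theorem \ref{Th1}}

Fix a prime $p$ and a vector $\bj$ with $A(\bj)\ne0$, and write $\delta=\delta(\bj)$. In this section $q$ runs over $p,p^2,p^3,\ldots$, and for $y\in\Z$ we abbreviate $\lfloor y/q\rfloor$ to $\fl y$. Then $\fl{y+z}\ge\fl y+\fl z$ for all $y,z\in\Z$. Put $\chi(q)=1$ if $\delta>0$ and $q\mid\delta$, and $\chi(q)=0$ otherwise.

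There are $\fl{y+j}-\fl y$ multiples of $q$ among $y+1,\ldots,y+j$. So \eqref{A} gives $\nu_p(A(\bj))=\sum_q\alpha(q)$, where
$$\alpha(q)=\fl{s_0-s_1}+\fl{s_0-s_r}-\sum_{i=1}^{r-1}\fl{s_i+s_{i+1}}+\sum_{i=1}^\kappa\beta_i$$
and
\begin{align*}
\beta_i={}&\bigl(\fl{b_i+c_i}-\fl{j_i}-\fl{x_{i-1}-x_i}\bigr)\\
&+\bigl(\fl{x_i+c_i}-\fl{x_{i-1}-b_i}\bigr)+\bigl(\fl{x_i+b_i}-\fl{x_{i-1}-c_i}\bigr).
\end{align*}

\begin{lemma}\label{LemA}
For every $q$ we have
\begin{align}
\alpha(q)&\ge-\sum_{i=1}^{r-1}\fl{s_i+s_{i+1}},\label{a1}\\
\alpha(q)&\ge-\sum_{i=1}^{r-1}\fl{s_i+s_{i+1}}+\sum_{\substack{1\le i\le r\\ i\ne l}}\bigl(\fl{x_\kappa+s_i}-\fl{s_0-s_i}\bigr),\label{a2}\\
\alpha(q)&\ge2\fl{-\delta}.\label{a3}
\end{align}
\end{lemma}

\begin{proof}
Each of the three brackets in $\beta_i$ is nonnegative, and $s_0=x_0\ge x_1\ge\cdots\ge x_\kappa$. This gives \eqref{a1} and \eqref{a2}.

If $(y_1,\ldots,y_n)$ is the list left after $i$ removals, put
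$$\lambda_i=\fl{x_i-y_1}+\fl{x_i-y_n}-\sum_{u=1}^{n-1}\fl{y_u+y_{u+1}}.$$
Then $\alpha(q)=\lambda_0+\beta_1+\cdots+\beta_\kappa$ and $\lambda_\kappa=2\fl{-\delta}$. So for \eqref{a3} it suffices to show that $\Delta=\lambda_{i-1}+\beta_i-\lambda_i$ is nonnegative for each $i$.

Let $(y_1,\ldots,y_n)$ now be the list before the $i$th removal, and write $x,x',b,c,j$ for $x_{i-1},x_i,b_i,c_i,j_i$. If $(b,c)=(y_1,y_2)$, then
\begin{align*}
\Delta={}&\bigl(\fl{x-y_n}-\fl{x-x'}-\fl{x'-y_n}\bigr)+\bigl(\fl{x'+c}-\fl{x'-y_3}-\fl{y_3+c}\bigr)\\
&+\bigl(\fl{x'+b}-\fl{x-c}-\fl j\bigr).
\end{align*}
The removal of the last two entries is symmetric. If $(b,c)=(y_1,y_n)$, then
\begin{align*}
\Delta={}&\bigl(\fl{b+c}-\fl j-\fl{x-x'}\bigr)+\bigl(\fl{x'+b}-\fl{x'-y_2}-\fl{y_2+b}\bigr)\\
&+\bigl(\fl{x'+c}-\fl{x'-y_{n-1}}-\fl{y_{n-1}+c}\bigr).
\end{align*}
Since $x'=x-b-c+j$, every bracket has the form $\fl{y+z}-\fl y-\fl z$. Hence $\Delta\ge0$.
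\end{proof}

If $\delta>0$, then $G_\delta(\ve)=\prod_{a\in M}(\ve+a)$, where the multiset $M$ consists of the two runs $0,\ldots,\delta-1$ and $2\sigma+1-\delta,\ldots,2\sigma$. In this case let $\mu(q)$ be the number of multiples of $q$ in $M$, zero included. Define
$$
\gamma(q)=\begin{cases}
\max\{0,\mu(q)-k+1\}-\chi(q)&\text{if}\ \delta>0,\\
-2\fl{-\delta}-k&\text{if}\ \delta\le0\ \text{and}\ q\le\max\{x_\kappa+|\sigma|,2|\sigma|\},\\
0&\text{otherwise}.
\end{cases}
$$
We call $q$ \emph{exceptional} if $\chi(q)=1$ and $2\delta/q<k-1$.

\begin{lemma}\label{LemB}
We have $\nu_p(B(\delta))\ge\sum_q\gamma(q)$. If $p\ge k$, then at most one $q$ is exceptional, and if there is one, the inequality is strict.
\end{lemma}

\begin{proof}
The number $B(0)$ is a sum of terms $n^{-k}$ with $0<n\le2|\sigma|$. So the inequality holds for $\delta=0$.

Let $\delta=-e<0$. Then $1/G_\delta(\ve)$ is the product of the factors $\ve+a$, where $a$ runs over $-e,\ldots,-1$ and $2\sigma+1,\ldots,2\sigma+e$. Let $z\in\{0,1\}$ be the number of these $a$ which are zero. Then $B(\delta)$ is a sum of fractions with numerator $\pm1$. Each denominator is the product of $e$, all the nonzero $a$, and $k-1+z$ further factors chosen among the nonzero $a$. The two runs and the number $e$ together contain at most $2\fl e+1$ multiples of $q$. Hence at most $2\fl e+k$ factors of each denominator are divisible by $q$. As $e=x_\kappa-\sigma$, no factor exceeds $\max\{x_\kappa+|\sigma|,2|\sigma|\}$ in absolute value. So the inequality holds for $\delta<0$.

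Let $\delta>0$. The coefficient $[\ve^{k-1}]G_\delta(\ve)$ is a sum of products of all but $k-1$ members of $M$. Thus
\begin{equation}\label{plain}
\nu_p\bigl([\ve^{k-1}]G_\delta(\ve)\bigr)\ge\sum_q\max\{0,\mu(q)-k+1\}.
\end{equation}
Since $\nu_p(\delta)=\sum_q\chi(q)$, the first assertion follows.

Finally, suppose that $p\ge k$ and that $q_0$ is exceptional. Put $n=\delta/q_0$ and $q_1=q_0/p$. As $n<p$, the number $q_0$ is the largest power of $p$ dividing $\delta$, so it is unique. Write
$$
G_\delta(q_1y)=\prod_{\substack{a\in M\\ q_1\nmid a}}a\Bigl(1+\frac{q_1}ay\Bigr)\prod_{\substack{a\in M\\ q_1\mid a}}q_1\Bigl(y+\frac a{q_1}\Bigr).
$$
In the first product $\nu_p(q_1/a)>0$. In the second, the numbers $a/q_1$ form two runs of $np$ consecutive integers. Therefore $G_\delta(q_1y)=CF(y)$, where $\nu_p(C)=\sum_{q\le q_1}\mu(q)$ and $F\in\Z_p[y]$ satisfies
$$F(y)\equiv(y^p-y)^{2n}\pmod p.$$
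Since $0<k-1-2n<p-1$, the coefficient of $y^{k-1}$ in $F(y)$ is divisible by $p$. Hence
$$\nu_p\bigl([\ve^{k-1}]G_\delta(\ve)\bigr)\ge1+\sum_{q\le q_1}(\mu(q)-k+1).$$
We have $\mu(q)\ge2p>k-1$ for $q\le q_1$, and $\mu(q)\le2n<k-1$ for $q\ge q_0$. So the last sum is the right-hand side of \eqref{plain}, and \eqref{plain} is strict.
\end{proof}

\begin{lemma}\label{Level}
For every $q$ we have
$$\alpha(q)+\gamma(q)\ge-\min\{k,\eta(q)+\chi(q)\}.$$
\end{lemma}

\begin{proof}
We first show that $\alpha(q)+\gamma(q)\ge-k$. For $\delta\le0$ this follows at once from \eqref{a3}. For $\delta>0$, the first run in $M$ contains $\lceil\delta/q\rceil$ multiples of $q$ and the second contains at least $\lfloor\delta/q\rfloor$. Thus
$$\mu(q)\ge2\lceil\delta/q\rceil-1+\chi(q).$$
Hence $\gamma(q)\ge2\lceil\delta/q\rceil-k=-2\fl{-\delta}-k$, and \eqref{a3} applies again.

We may now assume that $\eta(q)<k$, so that Lemma \ref{Few} applies. By \eqref{a1} we have $\alpha(q)\ge-\eta(q)$. Since $2|\sigma|<q$, we also have $\gamma(q)\ge-\chi(q)$ unless
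$$\delta\le0\quad\text{and}\quad q\le x_\kappa+|\sigma|.$$
In this remaining case put $e=-\delta=x_\kappa-\sigma$. By \eqref{abs}, we have $x_\kappa+s_i\ge\max\{q,e\}$ for each of the $r-1$ indices $i\ne l$. Therefore
$$\sum_{i\ne l}\fl{x_\kappa+s_i}\ge\fl e+r-2\ge\fl e+k.$$
Using \eqref{a2} and $e\le s_0-s_l$, we obtain
\begin{align*}
\alpha(q)+\gamma(q)&\ge-\sum_{i=1}^{r-1}\fl{s_i+s_{i+1}}-\sum_{i\ne l}\fl{s_0-s_i}-\fl e\\
&\ge-\sum_{h\in H(\bs)}\fl h=-\eta(q).\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th1}]
(i) By \eqref{a3}, $A(\bj)$ is an integer when $\delta(\bj)=0$. So $U(\bs)\in\Z$ by \eqref{exp}.

For each $\bj$ with $A(\bj)\ne0$, Lemmas \ref{LemB} and \ref{Level} give
\begin{equation}\label{term}
\nu_p\bigl(A(\bj)B(\delta)\bigr)\ge-\sum_q\min\{k,\eta(q)+\chi(q)\}.
\end{equation}
On the other hand,
\begin{equation}\label{valD}
\nu_p(D_k(\bs,y))=\sum_{q\le y}\min\{k,\eta(q)+1\}+\sum_{q>y}\min\{k,\eta(q)\}.
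\end{equation}
If $\chi(q)=1$, then $q\le\delta\le w$ by \eqref{delta}. So \eqref{exp}, \eqref{term} and \eqref{valD} yield \eqref{incl1}.

If $\chi(q)=1$ and $q$ is not exceptional, then $q\le2w/(k-1)$. Hence the right-hand side of \eqref{term} is at least
$$-\nu_p\Bigl(D_k\Bigl(\bs,\frac{2w}{k-1}\Bigr)\Bigr)-E,$$
where $E$ is the number of exceptional $q$. Suppose that $E\ge1$. Then $k\ge5$, so $p\ne k-1$. If $p\ge k$, then $E=1$ and \eqref{term} is strict, by Lemma \ref{LemB}. If $p\le k-2$, the smallest exceptional $q$ satisfies $2p^{E-1}\le2\delta/q\le k-3$, and therefore
$$\nu_p((k-2)!)\ge\max\{1,2(E-1)\}\ge E.$$
In all cases $(k-2)!\,D_k(\bs,2w/(k-1))A(\bj)B(\delta)$ is a $p$-adic integer. Summing over $\bj$ gives \eqref{incl2}.

(ii) We prove a little more. Let $p\ge k$ be a prime greater than every member of $H(\bs)$, and suppose that $2w<(k+1)p$. Then $N$ is a $p$-adic unit, each $A(\bj)$ is a $p$-adic integer, and $\eta(q)=0$ for all $q$.

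If $2\delta(\bj)\ne(k-1)p$, then every $q$ with $\chi(q)=1$ is exceptional. So $A(\bj)B(\delta(\bj))$ is a $p$-adic integer by Lemmas \ref{LemB} and \ref{Level}. If $2\delta=(k-1)p$, then $G_\delta(\ve)\equiv(\ve^p-\ve)^{k-1}\pmod p$, and hence $\delta B(\delta)\equiv1\pmod p$. Thus \eqref{exp} gives
\begin{equation}\label{cong}
(k-1)p\,V_k(\bs)\equiv\sum_{2\delta(\bj)=(k-1)p}A(\bj)\pmod p.
\end{equation}
When $2w=(k-1)p$, the only term on the right is $A(0,\ldots,0)=N$. Therefore $\nu_p(V_k(\bs))=-1$.
\end{proof}

\section{Proof of Theorem \ref{Th2}}

We take two formulas from \cite[Sections 3 and 5]{BZ} and rewrite them by means of \eqref{as}. The first comes from a change of variables and says that $I(\ba)=J(\bs)$, where
\begin{align*}
J(\bs)=\int_{[0,1]^5}&\frac{y_1^{s_1+s_4}(1-y_1)^{s_0-s_1}y_2^{s_2+s_4}(1-y_2)^{s_1+s_3}}{(1-y_3(1-y_1y_2))^{s_3+s_4+1}}\,y_3^{s_0+s_4+1}(1-y_3)^{s_3+s_5}\\
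&\times\frac{y_5^{s_7+s_4}(1-y_5)^{s_0-s_7}y_4^{s_6+s_4}(1-y_4)^{s_7+s_5}}{(1-y_3(1-y_4y_5))^{s_5+s_4+1}}\,dy_1\cdots dy_5.
\end{align*}
The second is
\begin{equation}\label{Qsum}
\begin{aligned}
Q(\ba)=(-1)^w\sum_{x,y\in\sigma+\Z}&\binom{x+s_4}{s_3+s_4}\binom{s_0-s_1}{x-s_1}\binom{s_1+s_3}{x-s_2}\binom{x+y}{s_0-s_4}\\
&\times\binom{y+s_4}{s_5+s_4}\binom{s_0-s_7}{y-s_7}\binom{s_7+s_5}{y-s_6}.
\end{aligned}
\end{equation}

We also need two classical results. The de Branges--Wilson integral \cite[Section 3.6]{AAR} states that
\begin{equation}\label{Wilson}
\frac1{2\pi}\int_0^\infty\frac{\prod_{j=1}^4\Gamma(e_j\pm\ii\tau)}{\Gamma(\pm2\ii\tau)}\,d\tau=\frac{\prod_{1\le i<j\le4}\Gamma(e_i+e_j)}{\Gamma(e_1+e_2+e_3+e_4)}
\end{equation}
when all $e_j$ have positive real part. For $b,c>0$ put
$$d\omega(\tau)=\frac{\Gamma(b\pm\ii\tau)\Gamma(c\pm\ii\tau)}{2\pi\,\Gamma(\pm2\ii\tau)}\,d\tau$$
and
$$\tilde g(z)=\frac1{\Gamma(b+c)}\int_0^\infty g(\tau)\,{}_2F_1(b+\ii\tau,b-\ii\tau;b+c;-z)\,d\omega(\tau).$$
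By the Plancherel theorem for the Jacobi transform \cite[Section 2]{K}, we have
\begin{equation}\label{Planch}
\int_0^\infty\tilde g_1(z)\tilde g_2(z)\,z^{b+c-1}(1+z)^{b-c}\,dz=\int_0^\infty g_1(\tau)g_2(\tau)\,d\omega(\tau)
\end{equation}
for continuous functions $g_1,g_2$ on $[0,\infty)$ of exponential decay. The use of \eqref{Planch} to evaluate integrals of Wilson type follows Yu. A. Neretin \cite{N}.

Put $\rho_0=s_0+\frac32$ and $\rho_i=s_i+\frac12$ for $1\le i\le7$. Let $W(t)$ be the integrand in \eqref{single}; it is an even function. For nonintegral parameters we read $y!$ as $\Gamma(y+1)$.

\begin{lemma}\label{Real}
Let $s_0,\ldots,s_7$ be real numbers with $-\frac12<s_i\le s_0$ for $1\le i\le7$. Then $J(\bs)$ converges and
\begin{equation}\label{real}
J(\bs)=\frac N{4\pi\ii}\int_{-\ii\infty}^{\ii\infty}W(t)\,dt.
\end{equation}
\end{lemma}

\begin{proof}
The substitution $y_3=z/(1+z)$ gives
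\begin{equation}\label{JE}
J(\bs)=\int_0^\infty E_1(z)E_2(z)\,z^{\rho_4+\rho_0-1}(1+z)^{\rho_4-\rho_0}\,dz,
\end{equation}
where
$$E_1(z)=\int_0^1\!\!\int_0^1\frac{y_1^{s_1+s_4}(1-y_1)^{s_0-s_1}y_2^{s_2+s_4}(1-y_2)^{s_1+s_3}}{(1+zy_1y_2)^{s_3+s_4+1}}\,dy_1\,dy_2,$$
and $E_2$ is obtained by replacing $s_1,s_2,s_3$ with $s_7,s_6,s_5$. Insert the Mellin--Barnes integral for the power of $1+zy_1y_2$, and evaluate the two beta integrals. We get
$$E_1(z)=\frac{(s_0-s_1)!\,(s_1+s_3)!}{(s_3+s_4)!}\,\Phi(z),$$
where
$$\Phi(z)=\frac1{2\pi\ii}\int_{\Re v=-\rho_4/2}\frac{\Gamma(-v)\prod_{i=1}^3\Gamma(\rho_i+\rho_4+v)}{\Gamma(\rho_0+\rho_4+v)\,\Gamma(\rho_1+\rho_2+\rho_3+\rho_4+v)}\,z^v\,dv.$$

Take $b=\rho_4$, $c=\rho_0$ and
$$g_1(\tau)=\frac{\prod_{i=1}^3\Gamma(\rho_i\pm\ii\tau)}{\Gamma(\rho_0\pm\ii\tau)},\qquad g_2(\tau)=\frac{\prod_{i=5}^7\Gamma(\rho_i\pm\ii\tau)}{\Gamma(\rho_0\pm\ii\tau)}.$$
Into the definition of $\tilde g_1$ substitute Barnes' formula \cite[Theorem 2.4.1]{AAR},
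\begin{align*}
&\frac{\Gamma(b\pm\ii\tau)}{\Gamma(b+c)}\,{}_2F_1(b+\ii\tau,b-\ii\tau;b+c;-z)\\
&\qquad=\frac1{2\pi\ii}\int_{\Re v=-b/2}\frac{\Gamma(-v)\Gamma(b+v\pm\ii\tau)}{\Gamma(b+c+v)}\,z^v\,dv.
\end{align*}
By Stirling's formula, the resulting integrand is bounded by a polynomial in $\tau$ and $|\Im v|$ times $\exp(-\pi\tau-\pi\max\{\tau,|\Im v|\})$. So we may integrate over $\tau$ first. By \eqref{Wilson} with the parameters $\rho_1,\rho_2,\rho_3,\rho_4+v$,
$$\tilde g_1(z)=(s_1+s_2)!\,(s_1+s_3)!\,(s_2+s_3)!\,\Phi(z).$$
Therefore
$$E_1=\frac{(s_0-s_1)!}{(s_1+s_2)!\,(s_2+s_3)!\,(s_3+s_4)!}\,\tilde g_1.$$
The same computation for $E_2$ shows that $E_1E_2=N\tilde g_1\tilde g_2$. Now \eqref{JE} and \eqref{Planch} give $J(\bs)=\frac N{2\pi}\int_0^\infty W(\ii\tau)\,d\tau$, which is \eqref{real}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th2}]
If $\sigma\ge0$, then $W$ is holomorphic for $|\Re t|<\sigma+\frac12$. So \eqref{single} follows from \eqref{real} by moving the line of integration.

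Suppose that $\sigma<0$. Replace $s_l$ by a complex variable $u$ and keep the other parameters fixed. The integral $J$ converges at $u=\sigma$, and also at $u=0$ by Lemma \ref{Real}. Its exponents are affine functions of $u$, so $J$ is continuous on the strip $\sigma\le\Re u\le0$ and holomorphic inside it. Formula \eqref{real} holds for $-\frac12<u<0$, and hence for $-\frac12<\Re u<0$. By analytic continuation, for $\sigma<\Re u<0$ and $\Im u>0$ we have
$$J=\frac N{4\pi\ii}\int_CW(t)\,dt,$$
where $C$ is the imaginary axis deformed so that the points $\rho_i+j$ lie on its right and the points $-\rho_i-j$ on its left ($1\le i\le7$, $j\in\N$).

Let $u$ be close to $\sigma$, and move $C$ to the line $\Re t=-\sigma$. By \eqref{abs}, the only poles crossed are $t=u+\frac12+j$ with $0\le j\le n$, where $n=-2\sigma-1$. Write
$$W(t)=-\frac{2t\sin2\pi t}{\pi}\,\Gamma\Bigl(u+\frac12\pm t\Bigr)W_0(t).$$
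Here $W_0$ is even, independent of $u$, and holomorphic for $|\Re t|\le-\sigma$. As $u\to\sigma$, the residue of $W$ at $u+\frac12+j$ tends to
$$\frac{2j-n}{j!\,(n-j)!}\,W_0\Bigl(j-\frac n2\Bigr).$$
This changes sign when $j$ is replaced by $n-j$, so the sum of the residues tends to $0$. We thus get \eqref{single} with the line $\Re t=-\sigma$. Since $W$ is even, this line may be replaced by $\Re t=\sigma$. So \eqref{single} holds in all cases.

Next put $\theta=\pi(t-s_0-\frac12)$. For $u\in s_0+\Z$, the reflection formula gives
$$\Gamma\Bigl(u+\frac12\pm t\Bigr)=(-1)^{s_0+1-u}\,\frac{\pi\phi_u(t)}{\sin\theta}\quad\text{and}\quad\frac1{\Gamma(\pm2t)}=(-1)^{2s_0}\,\frac{2t\sin2\theta}\pi.$$
Comparing principal parts, we also find that
$$\frac{\pi^5\cos\theta}{\sin^5\theta}=K_5(t)+2\zeta(2)K_3(t),$$
as both sides have period $1$ and vanish at $\pm\ii\infty$. Since $\sum_{i=1}^7(s_0-s_i)=6s_0-w$, it follows that
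$$NW(t)=2(-1)^{w+1}R(t)\bigl(K_5(t)+2\zeta(2)K_3(t)\bigr).$$
By \eqref{single} and \eqref{UV},
\begin{equation}\label{deco2}
(-1)^wI(\ba)=2\bigl(U(\bs)\zeta(5)-V_5(\bs)\bigr)+4\zeta(2)\bigl(U(\bs)\zeta(3)-V_3(\bs)\bigr).
\end{equation}

It remains to compare the coefficients in \eqref{deco} and \eqref{deco2}. We use the convention $1/m!=0$ for negative integers $m$. By \eqref{lin},
$$\phi_{s_1}\phi_{s_2}\phi_{s_3}=\sum_{x=\max\{s_1,s_2,s_3\}}^{s_1+s_2+s_3}\frac{(s_1+s_2)!\,(s_1+s_3)!\,(s_2+s_3)!}{(s_1+s_2+s_3-x)!\prod_{i=1}^3(x-s_i)!}\,\phi_x.$$
In the same way $\phi_{s_7}\phi_{s_6}\phi_{s_5}$ is a combination of functions $\phi_y$. For the $x$ and $y$ which occur, apply \eqref{step} to $\phi_x\phi_{s_4}/\phi_{s_0+1}$. By Lemma \ref{Tel}(i), only the term with $j=x+y+s_4-s_0$ contributes to the coefficient of $1/t$ in $t\phi_x\phi_{s_4}\phi_y/\phi_{s_0+1}$, and this coefficient is
$$\frac{(x+s_4)!\,(y+s_4)!}{(s_0-x)!\,(s_0-y)!}\binom{x+y}{s_0-s_4}.$$
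Summing over $x$ and $y$ and multiplying by $N$, we see that $U(\bs)$ is the double sum in \eqref{Qsum}. Thus $Q(\ba)=(-1)^wU(\bs)$. The numbers $V_3(\bs)$ and $V_5(\bs)$ are rational by \eqref{exp}, and $\zeta(2)$ is irrational. So the rest of \eqref{ident} follows from \eqref{deco} and \eqref{deco2}.
\end{proof}

\section{Proofs of Theorem \ref{Th3} and Corollary \ref{Cor}}

\begin{proof}[Proof of Theorem \ref{Th3}]
(i) Apply \eqref{incl2} with $r=7$ and $k=5,3$, and use \eqref{ident}.

(ii) The vector $n\ba$ corresponds to $\bs=(2n;n,\ldots,n)$. The members of $H(\bs)$ are $n$ and $2n$, and $2n=(4p+2)/5<p$. Also $w=5n=2p+1<3p$. So \eqref{cong} applies with $k=5$.

By \eqref{delta}, we have $\delta(\bj)=2p$ exactly when one $j_i$ is $1$ and the other two are $0$. In that case $A(\bj)=2nN(x_{i-1}-n+1)^2$, where $x_{i-1}=2n,0,-2n$ for $i=1,2,3$ respectively. Hence
\begin{align*}
4pV_5(\bs)&\equiv2nN\bigl((n+1)^2+(n-1)^2+(3n-1)^2\bigr)\\
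&=2nN(11n^2-6n+3)\pmod p.
\end{align*}
Since $5n\equiv1\pmod p$, we have
$$25(11n^2-6n+3)\equiv56\not\equiv0\pmod p.$$
Therefore $\nu_p(P(n\ba))=\nu_p(V_5(\bs))=-1$. By Dirichlet's theorem there are infinitely many such primes $p$, and the last assertion follows.
\end{proof}

\begin{remark}
Theorem \ref{Th1}(ii) gives a small example on the same ray. For $\bs=(4;2,\ldots,2)$ we have $w/2=5$. So $5$ divides the denominator of $P(4,2,4,2,4,4,4,4)$, although \eqref{BZconj} predicts a divisor of $d_4^5$.
\end{remark}

\begin{proof}[Proof of Corollary \ref{Cor}]
The vector $\ba=(n,\ldots,n)$ corresponds to $\bs=(3n/2;n/2,\ldots,n/2)$. Every member of $H(\bs)$ equals $n$, and $w=2n$. So \eqref{sym} follows from \eqref{main}, \eqref{incl1} and \eqref{ident}.

A prime $p$ has at most one power in the interval $(n,2n]$, and if it has one then $p\mid\binom{2n}n$. Hence $d_{2n}$ divides $\binom{2n}nd_n$. Since $p_n=\pm\binom{2n}nP_n$ and $\tilde p_n=\pm\binom{2n}n\hat P_n$ by \cite[Section 2]{BZ}, the last two inclusions in \eqref{sym} imply \eqref{Zconj}.
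\end{proof}

\section{A further conjecture}

Theorem \ref{Th3}(ii) shows that the number $w/2$ cannot be dropped from \eqref{main}. We expect that, on the ray considered there, almost all the primes which it allows really occur.

\begin{conjecture}
Let $\ba=(2,1,2,1,2,2,2,2)$. As $n\to\infty$, the product of the primes $p>2n$ dividing the denominator of $P(n\ba)$ is $e^{n/2+o(n)}$.
\end{conjecture}

\begin{remark}
The upper bound follows from \eqref{main} and the prime number theorem. The lower bound amounts to the nonvanishing modulo $p$ of the sum in \eqref{cong} for almost all primes $p\in(2n,5n/2]$. We have neither proved this nor tested it numerically.
\end{remark}

\begin{thebibliography}{FLSZ}

\bibitem[An]{An} G. E. Andrews, \emph{Problems and prospects for basic hypergeometric functions}, in: Theory and Application of Special Functions, Academic Press, New York, 1975, pp. 191--224.

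\bibitem[AAR]{AAR} G. E. Andrews, R. Askey and R. Roy, \emph{Special Functions}, Cambridge Univ. Press, Cambridge, 1999.

\bibitem[Ap]{Ap} R. Ap\'ery, \emph{Irrationalit\'e de $\zeta(2)$ et $\zeta(3)$}, Ast\'erisque \textbf{61} (1979), 11--13.

\bibitem[B]{B} F. Brown, \emph{Irrationality proofs for zeta values, moduli spaces and dinner parties}, Mosc. J. Comb. Number Theory \textbf{6} (2016), 102--165.

\bibitem[BZ]{BZ} F. Brown and W. Zudilin, \emph{On cellular rational approximations to $\zeta(5)$}, preprint, arXiv:2210.03391, 2022; revised January 2026.

\bibitem[FLSZ]{FLSZ} S. Fischler, L. Lai, J. Sprang and W. Zudilin, \emph{Many more odd zeta values are irrational}, preprint, arXiv:2611.16156, 2026.

\bibitem[K]{K} T. H. Koornwinder, \emph{Jacobi functions and analysis on noncompact semisimple Lie groups}, in: Special Functions: Group Theoretical Aspects and Applications, Reidel, Dordrecht, 1984, pp. 1--85.

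\bibitem[KR]{KR} C. Krattenthaler and T. Rivoal, \emph{Hyperg\'eom\'etrie et fonction z\^eta de Riemann}, Mem. Amer. Math. Soc. \textbf{186} (2007), no. 875.

\bibitem[MZ]{MZ} R. Marcovecchio and W. Zudilin, \emph{Hypergeometric rational approximations to $\zeta(4)$}, Proc. Edinb. Math. Soc. \textbf{63} (2020), 374--397.

\bibitem[N]{N} Yu. A. Neretin, \emph{Beta-integrals and finite orthogonal systems of Wilson polynomials}, Sb. Math. \textbf{193} (2002), 1071--1089.

\bibitem[RV]{RV} G. Rhin and C. Viola, \emph{The group structure for $\zeta(3)$}, Acta Arith. \textbf{97} (2001), 269--293.

\bibitem[Z02]{Z02} W. Zudilin, \emph{A third-order Ap\'ery-like recursion for $\zeta(5)$}, Math. Notes \textbf{72} (2002), 733--737.

\bibitem[Z04]{Z04} W. Zudilin, \emph{On a combinatorial problem of Asmus Schmidt}, Electron. J. Combin. \textbf{11} (2004), Research Paper 22.

\end{thebibliography}

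\end{document}
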